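\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Real}{{\mathbb R}}
\newcommand{\SO}{{\mathrm{SO}}}
\newcommand{\coba}{{\mathcal{CB}}}
\newcommand{\frdi}{{\mathfrak{f}\mathcal{D}}}

\title{A short proof that the framed discs operad is cyclic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Budney's theorem, that the framed little $n$-discs operad is equivalent to a
cyclic operad, is given a short proof valid for every $n \geq 1$. The
equivalence is a straight-line homotopy of affine maps during which no ball
moves, and each cyclic axiom follows in one line from a single gluing rule.
\end{abstract}

\section{Statement and proof}

Salvatore asked whether the operad $\frdi_n$ of framed little $n$-discs is
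cyclic up to equivalence. Budney \cite{Bud} showed that it is, by enlarging it
to an operad $\coba_n$ of conformal balls. To retract $\coba_n$ to $\frdi_n$ he
factors each conformal map into four pieces and deforms one of them. This moves
the balls, which must then be shrunk, by a continuously varying amount, to keep
them from overlapping. He defines the cyclic action by a formula, and checks by
calculation that it is an action and that it satisfies the axioms. Here the
operad and the action are Budney's, and both arguments are replaced.
Proposition \ref{equiv} gives the equivalence by reparametrising each ball
without moving it, so that no shrinking is needed. Theorem \ref{cyclic} gives
the cyclic structure by writing operations as lists up to a common left factor,
so that the action just permutes a list.

The ingredients have precedents. Putting the output on the same footing as the
inputs by working modulo conformal maps is familiar for $n=2$ from the genus
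zero moduli spaces of \cite{KSV,GS}, and M\"uller and Woike \cite[\S 5.2]{MW}
obtain a cyclic model of $\frdi_2$ by relabelling discs in $S^2$. Moriwaki
\cite[\S 1]{Mor}, for a different purpose, factors a conformal embedding of a
ball as a similarity composed with an automorphism of the ball. The maps $a_w$
below form the classical solvable factor in the Iwasawa decomposition of the
isometry group of hyperbolic space, although no Lie theory is used.

Fix $n \geq 1$. In the unit sphere $S^n \subset \Real^{n+1}$ let
$p = (0,\dots,0,1)$, let $D$ be the closed hemisphere $x_{n+1} \leq 0$, let $U$
be its interior, and let $H = S^n \setminus D$. Let $\pi$ be the rotation that
negates the last two coordinates. Thus $\pi^2 = 1$ and $\pi(U) = H$. Let $G$ be
the topological group of orientation-preserving M\"obius transformations of
$S^n$. For $n \geq 2$ these are all the orientation-preserving conformal
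diffeomorphisms \cite[\S VI]{SY}, and for $n=1$ the group is
$\mathrm{PSL}_2(\Real)$. We use one standard fact about $G$
\cite[Theorem 3.5.1]{Bea}: stereographic projection from any point identifies
the stabiliser of that point with the group of similarities
$y \mapsto \lambda R y + u$ of $\Real^n$, where $\lambda > 0$, $R \in \SO_n$
and $u \in \Real^n$.

For $j \geq 1$, let $\coba_n(j)$ be the space of tuples
$(f_1,\dots,f_j) \in G^j$ such that $f_k(D) \subset D$ for all $k$ and the sets
$f_k(U)$ are pairwise disjoint. These spaces form an operad. The group
$\Sigma_j$ permutes the entries, the unit is $(1)$, and $f \circ_k g$ is
obtained from $f$ by replacing $f_k$ with $f_k g_1, \dots, f_k g_j$. Projection
from $p$ takes $D$ to the unit disc, so $\frdi_n$ is the suboperad defined by
$f_k(p) = p$ for all $k$. As in \cite{Bud}, an \emph{equivalence} is a map of
operads that is a $\Sigma_j$-equivariant homotopy equivalence in each arity $j$.

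\begin{prop}\label{equiv}
For each $j$ there is a $\Sigma_j$-equivariant strong deformation retraction of
$\coba_n(j)$ onto $\frdi_n(j)$. Hence the inclusion $\frdi_n \to \coba_n$ is an
equivalence.
\end{prop}

\begin{proof}
Project from a point of the \emph{equator}: use the chart
$x \mapsto (x_2,\dots,x_{n+1})/(1-x_1)$. Then $H$ is the half-space $y_n > 0$
and $p = (0,\dots,0,1) \in \Real^n$. For $w \in H$ define $a_w \in G$ by
\[ a_w(y) = w_n\, y + (w_1,\dots,w_{n-1},0). \]
We have $a_w(p) = w$ and $a_p = 1$. Also $a_w(H) = H$, so $a_w(D) = D$.

If $f \in G$ and $f(D) \subset D$, then $w = f^{-1}(p)$ lies in $H$, because
$p \notin D$. As $H$ is convex we may set
\[ f_t = f \circ a_{(1-t)p + tw}, \qquad 0 \leq t \leq 1, \]
which is continuous in $(f,t)$. This path starts at $f$, ends at a map fixing
$p$, and is constant if $f$ fixes $p$. Moreover $f_t(D) = f(D)$ for all $t$.
Applied to every entry of a tuple, it therefore stays in $\coba_n(j)$, and it
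commutes with permuting the entries.
\end{proof}

The same maps determine $\coba_n(j)$ up to homeomorphism. The formula
$f_k = g_k a_{w_k}^{-1}$ defines a $\Sigma_j$-equivariant homeomorphism
$\frdi_n(j) \times H^j \to \coba_n(j)$, $(g,w) \mapsto f$, whose inverse is
given by $w_k = f_k^{-1}(p)$ and $g_k = f_k a_{w_k}$.

Let $\Sigma_j^+$ be the group of permutations of $\{0,\dots,j\}$, and write
$\tau$ for the cycle $k \mapsto k+1 \pmod{j+1}$ in every arity. An operad is
\emph{cyclic} \cite{GK,MSS} if its right $\Sigma_j$-actions extend to
continuous right $\Sigma_j^+$-actions such that, for $f$ of arity $i$ and $g$
of arity $j$:
\begin{itemize}
\item[(i)] $\tau$ fixes the unit;
\item[(ii)] $(f \circ_1 g).\tau = (g.\tau) \circ_j (f.\tau)$;
\item[(iii)] $(f \circ_k g).\tau = (f.\tau) \circ_{k-1} g$ for $2 \leq k \leq i$.
\end{itemize}

\begin{thm}[Budney]\label{cyclic}
For every $n \geq 1$ the operad $\coba_n$ is cyclic. Thus $\frdi_n$ is
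equivalent to a cyclic operad.
\end{thm}

\begin{proof}
Consider the lists $(f_0,\dots,f_j) \in G^{j+1}$ for which
$f_0(U), \dots, f_j(U)$ are pairwise disjoint. The group $G$ acts on them by
multiplying all entries on the left. Write $[f_0,\dots,f_j]$ for an orbit. Each
orbit contains exactly one list with any prescribed first entry. Since
$f(D) \subset D$ is equivalent to $f(U) \cap \pi(U) = \emptyset$, the map
\[ (f_1,\dots,f_j) \mapsto [\pi,f_1,\dots,f_j] \]
identifies $\coba_n(j)$ with the set of orbits. Its inverse is induced by the
continuous map $(f_0,\dots,f_j) \mapsto (\pi f_0^{-1} f_k)_{k=1}^{j}$.
Permuting the entries of a list commutes with the action of $G$. It therefore
defines a continuous right action of $\Sigma_j^+$ on $\coba_n(j)$ that extends
the action of $\Sigma_j$, and in which $\tau$ moves the first entry to the end.

Let capital letters stand for strings of elements of $G$, and number positions
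from $0$. If $x$ is in position $k \geq 1$, then
\begin{equation}\label{glue}
[A,x,B] \circ_k [x\pi,C] = [A,C,B]. \tag{$*$}
\end{equation}
Indeed, after multiplying all entries by one element of $G$ we may assume that
$A$ begins with $\pi$. The second factor equals $[\pi,x^{-1}C]$, so by
definition $\circ_k$ replaces $x$ with $xx^{-1}C = C$. Every composite can be
written as in \eqref{glue}, since the first entry of the second factor can be
prescribed.

Axiom (i). The unit is $[\pi,1]$, and multiplying by $\pi$ shows that
$[1,\pi] = [\pi,1]$.

Axiom (ii). Write $f = [b,x,B]$ and $g = [x\pi,C]$. By \eqref{glue}, and since
$(x\pi)\pi = x$,
\[ (f \circ_1 g).\tau = [C,B,b] = [C,x\pi] \circ_j [x,B,b]
   = (g.\tau) \circ_j (f.\tau). \]

Axiom (iii). Write $f = [b,A,x,B]$ with $x$ in position $k \geq 2$, and
$g = [x\pi,C]$. By \eqref{glue},
\[ (f \circ_k g).\tau = [A,C,B,b] = [A,x,B,b] \circ_{k-1} [x\pi,C]
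   = (f.\tau) \circ_{k-1} g. \]

The last statement of the theorem now follows from Proposition \ref{equiv}.
\end{proof}

One may also include arity zero, where both operads consist of a single point
$e$. The rule \eqref{glue} and the proof of (iii) allow $C$ to be empty, and
(ii) is replaced by $(f \circ_1 e).\tau = [B,b] = (f.\tau^2) \circ_i e$.

Neither proof uses orientations. Taking $G$ to be the full M\"obius group gives
the same results for little discs framed by $\mathrm{O}_n$.

\end{document}
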